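\documentclass[11pt,a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks, linkcolor=blue}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\HS}{\mathcal{H}(S)}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\dr}{\mathfrak{dr}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Ldr}{\mathbb{L}^{\mathfrak{dr}}}

\title{\textbf{Motivic Galois coaction on the box graph: a short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tapu\v{s}kovi\'c expressed the motivic Galois coaction on the amplitude of the box graph, with generic non-vanishing masses and momenta, in terms of six bubble amplitudes and six de Rham logarithms. We give a short proof of this formula, as an identity of families of motivic periods. Each logarithm comes from a single change of variables, which rotates one face of the simplex of integration onto another. No differential equation is solved and no computer calculation is needed. The argument gives the prefactors exactly, and corrects their printed normalization.
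\end{abstract}

\section*{Introduction}

\subsection*{Context}

The box graph $G$ is the cycle with four edges $e_i$, of masses $m_i$, and four incoming momenta $q_i$ with sum zero. Its amplitude in four space-time dimensions is
\[
I_G=\int_\sigma\omega,\qquad \omega=\frac{\Omega}{\Xi^2},\qquad
\Omega=\sum_{i=1}^4(-1)^i\alpha_i\,d\alpha_1\wedge\ldots\wedge\widehat{d\alpha_i}\wedge\ldots\wedge d\alpha_4 ,
\]
where $\sigma\subset\Pp^3(\mathbb R)$ is the simplex $\alpha_i\geq 0$, and
\[
\Xi=\Big(\sum_i m_i^2\alpha_i\Big)\Big(\sum_i\alpha_i\Big)+\sum_{i<j}(q_{i+1}+\ldots+q_j)^2\alpha_i\alpha_j .
\]
Bloch and Kreimer \cite{BK} studied the mixed Hodge structure behind this integral, and Brown \cite{Brown2} lifted it to a family of motivic periods $I_G^\mm$. The main theorem of Tapu\v{s}kovi\'c \cite[Theorem 1]{T} computes the coaction on $I_G^\mm$.

The difficulty lies in the de Rham factors of the coaction. In \cite{T} one first finds the weight graded pieces by a spectral sequence. One then derives a Picard--Fuchs equation by pole reduction with a Gr\"obner basis, moves its inhomogeneous term to the edges of the simplex by taking successive primitives, and fixes a constant of integration by specialization. The closed form of the logarithms is found by a computer comparison with a sum of 42 dilogarithms.

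Up to a prefactor, $I_G$ is the volume of a non-Euclidean tetrahedron \cite{DD}, and the formula is a form of its Dehn invariant. The identification of the Dehn invariant with a coproduct is due to Goncharov \cite[Theorem 1.5]{Gon}, for the framed Hodge--Tate structure of a simplex of any odd dimension; see also \cite[\S5]{Brown3}. Recently Mounoud \cite{M} obtained a coaction formula for all one-loop graphs from Nori motives in momentum space. It is stated at each point of the space of kinematics, and its de Rham factors are periods of cut graphs. We use none of these results.

\subsection*{Contents}

Let $C$ be the symmetric matrix with $\Xi=\sum_{i,j} C_{ij}\alpha_i\alpha_j$, and let $U=C^{-1}$. Contracting $e_j$ and $e_k$ gives a bubble graph, whose quadratic form is $\Xi|_{\alpha_j=\alpha_k=0}$. Let $D_{jk}$ be the matrix of this form. Choose $s_{jk}$ with
\begin{equation}\label{s}
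s_{jk}^2=U_{jk}^2-U_{jj}U_{kk}=-\frac{\det D_{jk}}{\det C};
\end{equation}
the second equality is Jacobi's identity for complementary minors. The remaining notation is recalled in Section \ref{background}.

\begin{thm}\label{main}
For the box graph with generic non-vanishing masses and momenta, in $d=4$ dimensions,
\begin{equation}\label{formula}
\Delta I_G^\mm=I_G^\mm\otimes(\Ldr)^2+\sum_{1\leq j<k\leq4}I^\mm_{G/\{e_j,e_k\}}\otimes P_{jk}\log^\dr(f_{jk})\,\Ldr+1\otimes I_G^\dr ,
\end{equation}
where $I^\mm_{G/\{e_j,e_k\}}$ is the motivic amplitude of the bubble graph in $d=2$ dimensions, and
\[
f_{jk}=\frac{s_{jk}-U_{jk}}{s_{jk}+U_{jk}},\qquad P_{jk}=\frac{s_{jk}}{4}=\frac14\sqrt{-\frac{\det D_{jk}}{\det C}} .
\]
\end{thm}

This is \cite[Theorem 1]{T} with one correction. The prefactor is printed there as
\[
\frac{\sqrt{|\det D_{jk}|}}{8\sqrt{|\det C|}} .
\]
The absolute values have to be replaced by the square root that is used in $f_{jk}$, and the $8$ has to be a $4$. In \S\ref{check} we show that no other prefactor is possible, and we confirm ours by an independent calculation.

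In the second section we write down eight differential forms which span the de Rham realization. In the third we prove the theorem. The main step is Proposition \ref{rotation}: a one-parameter group preserving the quadric $\Xi=0$ carries the plane $\alpha_j=0$ to the plane $\alpha_k=0$, and it does so at the parameter value $-f_{jk}$. Pulling back along this action maps the graph motive directly to a Tate twist of the motive of a logarithm. The six morphisms obtained in this way give the de Rham periods, and they also give the rank and the weights of the graph motive.

Two ideas are taken from \cite{T}: the use of face maps on the motivic side, and the observation in \cite[\S3.2.2]{T} that each de Rham factor involves only two faces. There the latter leads to a conditional description of that factor by a residue and a spherical lune. Our rotation is an algebraic version of the classical reason why the volume of a spherical wedge is proportional to its angle. We do not treat the triangle graph, which is the subject of \cite[\S4]{T}.

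\section{Technical background}\label{background}

\subsection{Families of periods and coaction}

As in \cite[\S2.2]{T}, we adjoin square roots of discriminants to the space of kinematics. Precisely, the base $S$ is a smooth geometrically connected $\Q$-scheme, \'etale over the space of kinematics, on which the principal minors of $C$ and the entries of $U$ are invertible, and on which $\det C$ and the $-\det D_{jk}$ are squares. Then $s_{jk}$, $f_{jk}$ and $f_{jk}\pm1$ are units on $S$. Let $k_S$ be the function field of $S$.

We work in the Tannakian category $\HS$ of \cite[\S7]{Brown1}. An object $V$ consists of a variation of mixed Hodge structure, a filtered algebraic vector bundle with regular flat connection, and a comparison between them. Write $V_\dR$ for the generic fiber of the bundle. Betti classes are taken over a simply connected subset of $S(\mathbb C)$ lying above the Euclidean sheet, where $\Xi$ has no zero on $\sigma$.

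Motivic and de Rham periods are matrix coefficients $[V,\beta,v]^\mm$ and $[V,\beta,v]^\dr$. Here $v\in V_\dR$, and $\beta$ is a linear form on the Betti or the de Rham realization respectively. They are bilinear in $(\beta,v)$, multiplicative for tensor products, and satisfy
\begin{equation}\label{functorial}
[V,\beta\circ\rho,v]=[V',\beta,\rho(v)]
\end{equation}
for each morphism $\rho:V\to V'$. For any basis $(v_i)$ of $V_\dR$, the coaction is
\begin{equation}\label{coaction}
\Delta[V,\beta,v]^\mm=\sum_i[V,\beta,v_i]^\mm\otimes[V,v_i^\vee,v]^\dr .
\end{equation}

\subsection{Relative cohomology}

Each pair $(X,B)$ below consists of a smooth affine $S$-scheme and a divisor, and has an evident compactification with simple normal crossings relative to $S$. Its cohomology groups are objects of $\HS$. Pullbacks, connecting homomorphisms and K\"unneth isomorphisms are morphisms in $\HS$. This is the standard formalism in which the theorem is stated; see \cite{Brown1,Del}.

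We say that a form \emph{vanishes on} $B$ if its pullback to every component of $B$ is zero. The complex of such forms computes the de Rham cohomology of $(X,B)$. In particular, if $X$ has relative dimension $n$, then over $k_S$
\begin{equation}\label{top}
H^n(X,B)_\dR=\{n\text{-forms on }X\}\big/\{d\gamma:\ \gamma\text{ vanishes on }B\}.
\end{equation}

\subsection{Logarithms}

The Lefschetz period is $\Ldr=[\Q(-1),\nu^\vee,\nu]^\dr$, for any de Rham generator $\nu$ of $\Q(-1)=H^1(\Gm)$. If $a$ and $1-a$ are units on $S$, put $K(a)=H^1(\Gm,\{1,a\})$. It is an extension of $\Q(-1)$ by $\Q(0)$, with de Rham basis
\[
\lambda=\Big[\frac{dt}{t}\Big],\qquad\kappa=\Big[\frac{dt}{1-a}\Big].
\]
We have
\begin{equation}\label{log}
[K(a),\lambda^\vee,\lambda]^\dr=\Ldr,\qquad[K(a),\kappa^\vee,\lambda]^\dr=\log^\dr(a).
\end{equation}
The first equality comes from $K(a)\to H^1(\Gm)$. The second is the definition used in \cite{T}. (With $dt/(a-1)$ in place of $dt/(1-a)$, both $\log^\dr$ and $P_{jk}$ change sign.)

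By \eqref{top}, $\kappa=[dg]$ for any function $g$ with $g(1)=1$ and $g(a)=0$. So if $1+a$ is also a unit, the morphism $K(a^2)\to K(a)$ induced by $t\mapsto t^2$ sends $\kappa$ to $\kappa$ and $\lambda$ to $2\lambda$. Hence $\log^\dr(a^2)=2\log^\dr(a)$, and
\begin{equation}\label{sign}
\log^\dr(-a)=\log^\dr(a).
\end{equation}

\subsection{Motivic Feynman amplitudes}

Let $Q=\{\Xi=0\}$ and $X=\Pp^3\setminus Q$. For $J\subsetneq\{1,2,3,4\}$ let $X_J\subset X$ be the face where $\alpha_j=0$ for all $j\in J$. Since the principal minors of $C$ are units, $Q$ is smooth and transverse to every coordinate subspace. Let $\Omega_J$ and $\sigma_J$ be the analogues of $\Omega$ and $\sigma$ in the variables $\alpha_i$, $i\notin J$. We orient $\sigma_J$ so that $\Omega_J$ is positive. Put
\[
H_J=H^{3-|J|}\Big(X_J,\ \bigcup_{i\notin J}X_{J\cup\{i\}}\Big),\qquad H=H_\emptyset .
\]
Writing $jk$ for $\{j,k\}$, and $\theta_{jk}=\Omega_{jk}/\Xi$, the amplitudes in Theorem \ref{main} are
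\[
I_G^\mm=[H,\sigma,\omega]^\mm,\qquad
I^\mm_{G/\{e_j,e_k\}}=[H_{jk},\sigma_{jk},\theta_{jk}]^\mm,\qquad
I_G^\dr=[H,\epsilon,\omega]^\dr .
\]
To define $\epsilon$ one uses that $H$ is mixed Tate and that $\sigma$ identifies $W_0H$ with $\Q(0)$; both facts will come out of the proof. Then $H_\dR=W_0H_\dR\oplus F^1H_\dR$, and $\epsilon$ is the projection onto $W_0H_\dR=k_S$. In \cite{T}, $H$ and $\theta_{jk}$ are denoted by $mot'_G$ and $\theta^1_{G/\{e_j,e_k\}}$.

We need one fact about the Hodge filtration:
\begin{equation}\label{hodge}
\text{a $3$-form on $X$ with a pole of order at most $3$ along $Q$ has its class in }F^1H_\dR .
\end{equation}
Indeed, for a smooth divisor $Q$ in a smooth variety, filter $\Omega^\bullet(*Q)$ by pole order: the $p$-th step is $\Omega^q((q-p+1)Q)$ in degrees $q\geq p$, and zero in lower degrees. By \cite[II, 3.1.11]{Del}, the inclusion of $\Omega^\bullet(\log Q)$, with its Hodge filtration, is a filtered quasi-isomorphism. Applying this to $\Pp^3$ and all its coordinate subspaces, and passing to the total complex, gives \eqref{hodge}.

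\section{The motive of the box graph}

\subsection{Face maps}

Write $\partial_j=\partial/\partial\alpha_j$ and $\partial_J=\prod_{j\in J}\partial_j$, and let $\iota_j$ be contraction with $\partial_j$. The letter $h$ denotes a homogeneous element of $k_S[\alpha_1,\ldots,\alpha_4,\Xi^{-1}]$, of the degree which makes the form in question projective. We have
\begin{equation}\label{parts}
d(h\,\iota_j\Omega)=(\partial_jh)\,\Omega,\qquad\text{and}\qquad h\,\iota_j\Omega\ \text{ vanishes on }X_i\text{ for }i\neq j.
\end{equation}
For the first statement, work in a chart $\alpha_i=1$ with $i\neq j$, where $\Omega$ has constant coefficients. For the second, note that each term of $\iota_j\Omega=\pm\Omega_{j}$ contains $\alpha_i$ or $d\alpha_i$. The same statements hold on each face.

The connecting homomorphism $H_j\to H$ extends a form from $X_j$ to $X$, so that it vanishes on the other $X_i$, and then differentiates it. By \eqref{parts} it sends $[h\,\iota_j\Omega]$ to $[(\partial_jh)\Omega]$. Its transpose sends $\sigma$ to its $j$-th facet with the boundary orientation, for which $-\iota_j\Omega$ is positive. Adjusting the sign and iterating, we obtain \emph{face maps} $\Phi_J:H_J\to H$ with
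\begin{equation}\label{face}
\sigma\circ\Phi_J=\sigma_J,\qquad\Phi_J[h\,\Omega_J]=(-1)^{|J|}\,[(\partial_Jh)\,\Omega].
\end{equation}
In particular $\Phi_{jk}[\theta_{jk}]$ is the class of
\[
\omega_{jk}=\partial_j\partial_k(\Xi^{-1})\,\Omega .
\]
For a vertex, that is for $|J|=3$, we have $H_J=\Q(0)$. Fix a vertex, and let $\omega_0$ represent the image under $\Phi_J$ of the generator on which $\sigma_J$ takes the value $1$. Its class is non-zero, since its period over $\sigma$ is $1$.

\subsection{A spanning set}

\begin{lemma}\label{quadric}
Let $n=3-|J|$. If $n=2$ then $H^1(X_J)=H^2(X_J)=0$. If $n=1$ or $3$ then $H^n(X_J)$ has rank one, with de Rham generator $\Omega_J/\Xi^{(n+1)/2}$.
\end{lemma}

\begin{proof}
On a complex fiber, choose coordinates in which $\Xi|_{X_J}=z_0^2+\ldots+z_n^2$. The fiber is $\{\sum z_i^2=1\}/\pm1$, which deformation retracts onto $\Pp^n(\mathbb R)$. For odd $n$ the given form restricts to a non-zero multiple of the volume form.
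\end{proof}

\begin{lemma}\label{span}
The classes of $\omega$, of the six $\omega_{jk}$, and of $\omega_0$ span $H_\dR$.
\end{lemma}

\begin{proof}
Let $V_p\subset H_\dR$ be the sum of the images of the $\Phi_J$ with $|J|=p$, so that $V_0=H_\dR$. Suppose that $d\gamma$ is an exact form of top degree on $X_J$, where $|J|=p\leq2$. For $i\notin J$ choose $h_i$ such that $h_i\,\iota_i\Omega_J$ and $\gamma$ agree on the facet $\alpha_i=0$. Then $\gamma-\sum_ih_i\,\iota_i\Omega_J$ vanishes on every facet of $X_J$, so
\begin{equation}\label{stokes}
\Phi_J[d\gamma]=\sum_{i\notin J}\Phi_J[(\partial_ih_i)\,\Omega_J]\in V_{p+1}.
\end{equation}
Lemma \ref{quadric} now gives
\[
V_0=k_S[\omega]+V_1,\qquad V_1\subset V_2,\qquad V_2\subset\sum_{j<k}k_S[\omega_{jk}]+V_3 .
\]
Finally, \eqref{stokes} with $p=2$ and $\gamma=1$ shows that the two ends of an edge contribute the same subspace to $V_3$. Hence $V_3=k_S[\omega_0]$.
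\end{proof}

\section{Coaction on the box graph: proof of Theorem \ref{main}}

\subsection{The motivic side}

By \eqref{functorial} and \eqref{face},
\begin{equation}\label{motivic}
[H,\sigma,\omega]^\mm=I_G^\mm,\qquad[H,\sigma,\omega_{jk}]^\mm=I^\mm_{G/\{e_j,e_k\}},\qquad[H,\sigma,\omega_0]^\mm=1 .
\end{equation}

\subsection{The de Rham side}

\begin{prop}\label{rotation}
For each $j<k$ there are a morphism $\rho_{jk}:H\to K(-f_{jk})\otimes\Q(-1)$ in $\HS$ and a de Rham generator $\nu$ of $\Q(-1)$ such that
\[
\rho_{jk}[\omega]=P_{jk}\,\lambda\otimes\nu,\qquad\rho_{jk}[\omega_{jk}]=\kappa\otimes\nu,
\]
and such that $\rho_{jk}$ kills $[\omega_0]$ and the five other classes $[\omega_{lm}]$.
\end{prop}

\begin{proof}
The order of the indices plays no role, so take $(j,k)=(1,2)$. Write $s=s_{12}$ and $\tau=-f_{12}$.

\emph{Forgetting two faces.} Map $H$ to $H'=H^3(X,X_1\cup X_2)$. By \eqref{top} and \eqref{parts}, all forms $(\partial_3h)\Omega$ and $(\partial_4h)\Omega$ are zero in $H'$. By \eqref{face}, this disposes of $[\omega_0]$ and of the five other $[\omega_{lm}]$.

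\emph{Completing the square.} Add linear combinations of $\alpha_1,\alpha_2$ to $\alpha_3$ and $\alpha_4$, so as to remove the cross terms between the two pairs of variables in $\Xi$. This preserves $\Omega$, $X_1$ and $X_2$. It changes $\partial_1$ and $\partial_2$ by $k_S$-linear combinations of $\partial_3$ and $\partial_4$, so the formula for $\omega_{12}$ defines the same class in $H'$ as before. We use the new coordinates from now on.

The part of $\Xi$ in $\alpha_3,\alpha_4$ has matrix $D_{12}$. It is a product $xy$ of linear forms, because $-\det D_{12}$ is a square. The matrix of the part in $\alpha_1,\alpha_2$ is the Schur complement of $D_{12}$ in $C$, which is the inverse of the upper left $2\times2$ block of $U$. Thus
\[
\Xi=xy-\frac{U_{22}\alpha_1^2-2U_{12}\alpha_1\alpha_2+U_{11}\alpha_2^2}{s^2}=xy-\frac{zw}{s^2U_{11}},
\]
where
\[
z=U_{11}\alpha_2-(U_{12}-s)\alpha_1,\qquad w=U_{11}\alpha_2-(U_{12}+s)\alpha_1 .
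\]
In the coordinates $x,y,z,w$ we have
\begin{equation}\label{coords}
X_1=\{z=w\},\qquad X_2=\{z=\tau w\},\qquad\alpha_1=\frac{z-w}{2s},\qquad\partial_2(\Xi^{-1})=\frac{z+w}{s^2\,\Xi^2}.
\end{equation}

\emph{Rotating a face.} Let $\Gm$ act by $t\cdot(x,y,z,w)=(tx,y,tz,w)$. This multiplies $\Xi$ by $t$ and $\Omega$ by $t^2$. So it preserves $X$, the form $\omega$, and the edge $X_{12}=\{z=w=0\}$. Moreover $\tau\cdot X_1=X_2$. The action therefore restricts to a map of pairs
\[
\phi:(\Gm\times X_1,\,B)\longrightarrow(X,\,X_1\cup X_2),\qquad B=(\{1,\tau\}\times X_1)\cup(\Gm\times X_{12}).
\]
The pair $(\Gm,\{1,\tau\})$ has cohomology only in degree one. Using the K\"unneth isomorphism, define
\[
\rho_{12}:\ H\longrightarrow H'\xrightarrow{\ \phi^*\ }H^3(\Gm\times X_1,B)=K(\tau)\otimes H^2(X_1,X_{12}).
\]
By Lemma \ref{quadric}, the connecting map $H^1(X_{12})\to H^2(X_1,X_{12})$ is an isomorphism. The function $x/y$ identifies $X_{12}$ with $\Gm$, so $H^2(X_1,X_{12})\cong\Q(-1)$.

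\emph{The image of $\omega_{12}$.} Put
\[
\gamma=\partial_2(\Xi^{-1})\,\iota_1\Omega,\qquad\eta=\gamma|_{X_1}=\frac{2z}{s^2\,\Xi^2}\,\iota_1\Omega .
\]
By \eqref{parts} on the face $X_1$, the class $\nu=[\eta]$ is the image of $\pm[\theta_{12}]$ under the connecting map. It is therefore a generator. By \eqref{parts} on $X$, we have $d\gamma=\omega_{12}$, and $\gamma$ vanishes on $X_2$. Now the two forms
\[
\phi^*\gamma\qquad\text{and}\qquad\frac{t-\tau}{1-\tau}\,\eta
\]
agree on $B$: both restrict to $\eta$ at $t=1$, and to zero at $t=\tau$ and on $\Gm\times X_{12}$. By \eqref{top} their differentials have the same class. This says that $\rho_{12}[\omega_{12}]=\kappa\otimes\nu$.

\emph{The image of $\omega$.} The action is generated by $\xi=x\partial_x+z\partial_z$. Since $\omega$ is invariant, $\phi^*\omega=\frac{dt}t\wedge(\iota_\xi\omega)|_{X_1}$. In the sum $\iota_\xi\Omega=\sum_i\xi(\alpha_i)\,\iota_i\Omega$ only the term $i=1$ survives on $X_1$, and $\xi(\alpha_1)=z/(2s)$ by \eqref{coords}. Hence
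\[
\phi^*\omega=\frac{dt}{t}\wedge\frac{z}{2s\,\Xi^2}\,\iota_1\Omega=\frac s4\,\frac{dt}{t}\wedge\eta ,
\]
and $\rho_{12}[\omega]=P_{12}\,\lambda\otimes\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{rotation}, the images of $[\omega]$ and the six $[\omega_{jk}]$ under $\bigoplus\rho_{jk}$ are linearly independent, while the non-zero class $[\omega_0]$ is killed. So the eight classes of Lemma \ref{span} form a basis, and the kernel of $\bigoplus\rho_{jk}$ is the copy of $\Q(0)$ coming from a vertex. The target is mixed Tate with weights $2$ and $4$. Hence $H$ is mixed Tate, and this copy of $\Q(0)$ is $W_0H$. By \eqref{hodge}, $[\omega]$ and the $[\omega_{jk}]$ lie in $F^1$. The dual basis is therefore
\[
\omega^\vee=P_{12}^{-1}\,(\lambda^\vee\otimes\nu^\vee)\circ\rho_{12},\qquad
\omega_{jk}^\vee=(\kappa^\vee\otimes\nu^\vee)\circ\rho_{jk},\qquad
\omega_0^\vee=\epsilon .
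\]
From \eqref{functorial}, \eqref{log} and \eqref{sign} we get
\[
[H,\omega^\vee,\omega]^\dr=(\Ldr)^2,\qquad
[H,\omega_{jk}^\vee,\omega]^\dr=P_{jk}\log^\dr(f_{jk})\,\Ldr,\qquad
[H,\omega_0^\vee,\omega]^\dr=I_G^\dr .
\]
Substituting these and \eqref{motivic} into \eqref{coaction} gives \eqref{formula}.
\end{proof}

\subsection{Comparing with the printed prefactor}\label{check}

This subsection is not used in the proof. Write $I_{jk}=\int_{\sigma_{jk}}\theta_{jk}$.

First, \eqref{formula} can hold for only one choice of algebraic functions $P_{jk}$. Let $\{l,m\}$ be the complement of $\{j,k\}$. Then $I_{jk}$ is a transcendental function of $C_{lm}$, and the other five bubble integrals do not depend on this entry. So the six bubble amplitudes are linearly independent over the algebraic functions. Also $\Ldr$ is invertible and $\log^\dr(f_{jk})\neq0$. Indeed, if this logarithm vanished, the Galois group would act diagonally on $K(f_{jk})$, whereas the monodromy of $K(f_{jk})$ is unipotent and non-trivial because $f_{jk}$ is not constant.

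Second, the constant can be checked on the integral itself. Take the entries of the symmetric matrix $U$ as local coordinates on $S$, and put $\ell_j=\sum_iC_{ji}\alpha_i$. For $j<k$ we have $\partial\Xi/\partial U_{jk}=-2\ell_j\ell_k$ and $\partial\log\det C/\partial U_{jk}=-2C_{jk}$. Hence
\[
\frac1{\sqrt{\det C}}\,\frac{\partial}{\partial U_{jk}}\frac{\sqrt{\det C}}{\Xi^2}
=-\frac{C_{jk}}{\Xi^2}+\frac{4\ell_j\ell_k}{\Xi^3}=\frac12\,\partial_j\partial_k(\Xi^{-1}),
\]
which is a projective form of Plackett's identity for Gaussian densities \cite{P}. Integrate over $\sigma$, and use \eqref{face} and $\partial\log f_{jk}/\partial U_{jk}=-2/s_{jk}$. The result is Schl\"afli's classical formula, in the form
\[
\frac1{\sqrt{\det C}}\,\frac{\partial}{\partial U_{jk}}\Big(\sqrt{\det C}\;I_G\Big)=\frac12\,I_{jk}
=-\frac{s_{jk}}4\,I_{jk}\,\frac{\partial\log f_{jk}}{\partial U_{jk}} .
\]
This agrees with $P_{jk}=s_{jk}/4$. The minus sign reflects the convention \eqref{log}, in which $\kappa$ has period $-1$ along a path from $1$ to $a$.

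\end{document}
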